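\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\D}{\partial\hskip-2.2mm\slash}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Energy identity for Dirac equations]{A short proof of the energy
identity for nonlinear Dirac equations on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the energy identity of Chen, Jost and Wang for
cubic Dirac equations, with no smallness assumption. Each bubble is
assigned a set defined by both the position and the size of the
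solution. These sets are disjoint, and the Hardy--Littlewood--Sobolev
inequality shows that any energy outside them produces another bubble.
The proof needs no bubble tree, no neck estimate and no subtraction of
bubbles.
\end{abstract}
\maketitle

\section{Introduction}

On a surface, a Dirac equation with a cubic nonlinearity is conformally
invariant. A sequence of solutions with bounded energy can therefore
concentrate at points, and one wants to know where the energy goes. The
energy identity says that all the lost energy is carried by finitely
many solutions on the sphere. The purpose of this paper is to prove this
by a direct counting argument.

We first fix the setting. Let $M$ be a compact Riemann surface with a
conformal metric and a spin structure. Write $\Sigma$ for its spinor
bundle, $\la\cdot,\cdot\ra$ for the Hermitian metric of $\Sigma$, and
$\D$ for the Dirac operator. The equation for
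$\psi=(\psi^1,\dots,\psi^n)\in\Gamma(\Sigma^n)$ is
\begin{equation}\label{eq}
\D\psi=H_{jkl}\la\psi^j,\psi^k\ra\psi^l,
\qquad H_{jkl}\in C^1(M,\R^n),
\end{equation}
with summation over repeated indices. We abbreviate the right hand side
to $P(x,\psi)\psi$, where $P(x,v)w:=H_{jkl}(x)\la v^j,v^k\ra w^l$, and
we fix $h>0$ such that
\begin{equation}\label{growth}
|P(x,v)w|\le h|v|^2|w|.
\end{equation}
The case $\D\psi=H|\psi|^2\psi$ describes surfaces of prescribed mean
curvature in $\R^3$ through the Weierstrass representation. Systems of
the form (\ref{eq}) arise from Dirac-harmonic maps with curvature term
whose map component is constant. Both examples are explained in
\cite{CJW}.

By a \emph{solution} we mean a distributional solution in $L^4_{loc}$.
Its energy on a set $U$ is
$$E(\psi;U):=\int_U|\psi|^4,$$
and $E(\psi)$ is the energy on the whole domain. If the metric is
$e^{2\sigma}|dx|^2$ in a chart, then $e^{\sigma/2}\psi$ solves the
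Euclidean equation with the same coefficients and has the same energy
(see \cite{LM} for the conformal covariance of $\D$). We always make
this identification in charts. Likewise,
\begin{equation}\label{scale}
u(z)=\lambda^{1/2}\psi(x+\lambda z)
\end{equation}
solves (\ref{eq}) with coefficients $H_{jkl}(x+\lambda z)$. This
rescaling preserves the energy and the constant $h$.

Chen, Jost and Wang \cite{CJW} proved a small energy regularity theorem
and a removable singularity theorem for (\ref{eq}). From these they
derived the energy identity for sequences with $E(\psi_m)\le\Lambda$,
provided that $\sup|H^i_{jkl}|\sqrt\Lambda$ is small. C.~Wang \cite{W}
proved the regularity of weak solutions, and Zhu \cite{Z} removed the
smallness condition from the energy identity. P.~Chen, Y.~Chen and Zhu
\cite{CCZ} recently treated all dimensions by means of a three circles
theorem. These proofs of the energy identity follow the scheme developed
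for harmonic maps \cite{DT,Pk}. One arranges the bubbles in a tree, or
reduces by induction to a single bubble. One then shows that each dyadic
annulus in a neck has small energy, and finally that the whole neck has
small energy. A second scheme, due to Struwe \cite{Str} and Brezis and
Coron \cite{BC}, was applied to variational Dirac equations by Isobe
\cite{I}. There the bubbles are subtracted one by one, and one has to
show that both the energy and the equation split asymptotically.

Our argument avoids these steps. To a point $x$ we attach the length
$\lambda(x)=|\psi(x)|^{-2}$. The energy of a bubble centred at $x$ is
counted on the set of points $y$ for which $|y-x|$ is at most comparable
to $\lambda(x)$ \emph{and} $\lambda(y)$ is comparable to $\lambda(x)$.
Different bubbles give disjoint sets, even if one bubble sits on top of
another. On each set the rescaled solutions are bounded, so Fatou's
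lemma identifies their energy. The only estimate needed beyond small
energy regularity is Lemma \ref{key}: for all $x$ outside a set of small
energy, rescaling at $x$ by $\lambda(x)$ gives a spinor of definite
size. Hence any energy not yet counted yields a new bubble. All
configurations of bubbles are handled at once.

The theorem obtained is that of \cite{CJW} in the stronger form of
\cite{Z}; our contribution is the proof in Section 4. Its ingredients
have precedents. Reading off the scale from the value of the solution,
and adding concentration points until none is left, are familiar from
Yamabe type equations (see \cite{DHR}). Partitioning both the domain and
the range of a function is used by Tintarev \cite[Section 3]{T} to prove
cocompactness of the Sobolev embedding. Lemma \ref{key} takes the place
of such cocompactness results \cite{So,G}, and its proof uses a
pointwise interpolation of potentials in the manner of Hedberg \cite{H}.
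Sections 2 and 3 contain known arguments, included so that no result on
(\ref{eq}) has to be quoted. Section 5 covers the other equations
considered in \cite{CJW}.

\section{Small energy regularity theorem}

Let $B_r(x)$ denote a disk, $B_r:=B_r(0)\subset\R^2$ and $B:=B_1$. In
this section and the next we work on $B$ with the Euclidean metric.

\begin{thm}[Small energy regularity theorem]\label{reg}
There is $\ve=\ve(h,n)\in(0,1]$ such that every solution of (\ref{eq})
on $B$ with $E(\psi;B)<\ve$ satisfies
\begin{equation}\label{regest}
\|\psi\|_{L^\infty(B')}+\|\psi\|_{W^{1,p}(B')}\le C\|\psi\|_{L^4(B)}
\end{equation}
for all $B'\subset\subset B$ and $1<p<\infty$, with $C=C(B',p,h,n)$. If
the coefficients belong to $C^{k-1}(\overline B)$, the same bound holds
for $\|\psi\|_{W^{k,p}(B')}$, with $C$ depending also on $k$ and on
their $C^{k-1}$ norms.
\end{thm}

We use three classical linear facts. First, $\D$ has the fundamental
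solution $\Phi(x)=-\frac1{2\pi}\frac{x}{|x|^2}\,\cdot$, acting by
Clifford multiplication. For a solution $\psi$ and
$\eta\in C_0^\infty(B)$ this gives
\begin{equation}\label{green}
\eta\psi=\Phi*\big(P(x,\psi)\eta\psi\big)+\Phi*(\nabla\eta\cdot\psi).
\end{equation}
Second, the Hardy--Littlewood--Sobolev inequality on $\R^2$
\cite[Chapter V]{St} states that, for $0<\alpha<2$,
\begin{equation}\label{hls}
\big\||x|^{\alpha-2}*f\big\|_{L^q}\le C\|f\|_{L^p},
\qquad 1<p<q<\infty,\quad \frac1q=\frac1p-\frac\alpha2.
\end{equation}
Third, let $1<p<\infty$, $k\ge1$ and $U'\subset\subset U$. If
$u\in L^p(U)$ and $\D u\in W^{k-1,p}(U)$, then $u\in W^{k,p}(U')$ and
\begin{equation}\label{cz}
\|u\|_{W^{k,p}(U')}\le C\big(\|\D u\|_{W^{k-1,p}(U)}+\|u\|_{L^p(U)}\big);
\end{equation}
see \cite[Appendix A]{A}. The proof below is the usual contraction
argument in two norms; compare \cite[Lemma 3.1]{LT}.

\begin{proof}[Proof of Theorem \ref{reg}]
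Write (\ref{green}) as $\eta\psi=\mathcal L(\eta\psi)+f$, where
$$\mathcal Lw:=\Phi*(\one_BP(x,\psi)w),\qquad
f:=\Phi*(\nabla\eta\cdot\psi).$$
For $q=4$ and $q=8$, H\"older's inequality and (\ref{hls}) with
$\alpha=1$ give
$$\|\mathcal Lw\|_{L^q}\le Ch\sqrt\ve\,\|w\|_{L^q},\qquad
\|f\|_{L^q}\le C(\eta)\|\psi\|_{L^4(B)}.$$
Fix $\ve\le1$ with $Ch\sqrt\ve\le\frac12$. Then
$\eta\psi=\sum_{i\ge0}\mathcal L^if$ in $L^4$, and the series also
converges in $L^8$. Hence
$\|\eta\psi\|_{L^8}\le2C(\eta)\|\psi\|_{L^4(B)}$.

Since $\|\psi\|_{L^4(B)}\le1$, the equation now bounds $\D\psi$ in
$L^{8/3}_{loc}$ by $C\|\psi\|_{L^4(B)}$. By (\ref{cz}) and the embedding
$W^{1,8/3}\subset L^\infty$, such a bound holds for $\psi$, and hence
for $\D\psi$, in $L^\infty_{loc}$. Applying (\ref{cz}) again gives
(\ref{regest}). The higher estimates follow from (\ref{cz}) by induction
on $k$, because $W^{k,p}$ of a disk is an algebra for $k\ge1$, $p>2$.
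\end{proof}

Every solution has energy less than $\ve$ on sufficiently small disks.
Thus every solution is of class $C^1$, and it is $C^\infty$ if the
coefficients are.

\section{Removable singularity theorem}

Blowing up produces solutions on $\R^2$, and we wish to regard them as
solutions on $\Sp$. Since Theorem \ref{reg} applies to distributional
solutions, this only requires a cut-off.

\begin{thm}[Removable singularity theorem]\label{remov}
A solution of (\ref{eq}) on $B\setminus\{0\}$ with finite energy extends
to a $C^1$ solution on $B$, which is $C^\infty$ if the coefficients are.
\end{thm}

\begin{proof}
Take $\eta\in C_0^\infty(B)$ equal to $1$ near $0$, and put
$\eta_\delta(x):=\eta(x/\delta)$. On $B$ we have
$$\D[(1-\eta_\delta)\psi]=(1-\eta_\delta)P(x,\psi)\psi
-\nabla\eta_\delta\cdot\psi.$$
The $L^1$ norm of the last term is at most
$\|\nabla\eta_\delta\|_{L^{4/3}}\|\psi\|_{L^4}\le C\delta^{1/2}$.
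Letting $\delta\to0$ shows that $\psi$ is a solution on $B$. Its
regularity follows from Section 2.
\end{proof}

By stereographic projection, a finite energy solution on $\R^2$ with
constant coefficients therefore defines a smooth solution on $\Sp$ with
the same coefficients and the same energy.

\section{Energy identity}

From now on $\ve$ is the constant of Theorem \ref{reg}. It is also a
lower bound for the energy of a bubble.

\begin{lem}\label{gap}
A nontrivial solution $\xi$ on $\R^2$, with coefficients satisfying
(\ref{growth}), has $E(\xi)\ge\ve$.
\end{lem}

\begin{proof}
If $E(\xi)<\ve$, then (\ref{regest}) applied to $R^{1/2}\xi(x+Rz)$ gives
$R^{1/2}|\xi(x)|\le C$ for all $x$ and $R$. Hence $\xi=0$.
\end{proof}

The blow up set of a sequence $\{\psi_m\}$ is
$$S:=\big\{x:\ \liminf_{m\to\infty}E(\psi_m;B_r(x))\ge\ve
\ \text{ for every }r>0\big\}.$$

\begin{thm}[Energy identity]\label{main}
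Let $\{\psi_m\}$ be solutions of (\ref{eq}) on $M$ with
$E(\psi_m)\le\Lambda<\infty$, converging weakly in $L^4$ to $\psi$. Then
$\psi$ is a solution and the blow up set is finite. Moreover, there is a
subsequence, with blow up set $\{p_1,\dots,p_K\}$, along which
\begin{equation}\label{identity}
\lim_{m\to\infty}E(\psi_m)=E(\psi)+\sum_{k=1}^K\sum_{a=1}^{A_k}E(\xi_k^a).
\end{equation}
Here $1\le A_k<\infty$, and the $\xi^a_k$ are nontrivial smooth
solutions on $\Sp$ of (\ref{eq}) with the coefficients frozen at $p_k$.
If $\{\psi_m\}$ does not converge strongly in $L^4$, the subsequence can
be chosen so that $K\ge1$.
\end{thm}

This is Theorem 4.2 of \cite{CJW} without its smallness hypothesis. The
passage to a subsequence and the freezing of the coefficients are
implicit there. We need two lemmas. The first is the standard
compactness statement, which we shall apply both before and after
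rescaling.

\begin{lem}\label{comp}
Let $\Omega$ be $M$ or $\R^2$, and let $\Omega_m\subset\Omega$ be open
sets that contain any given compact set for large $m$. Let $u_m$ be a
solution on $\Omega_m$ with $E(u_m)\le\Lambda$, for coefficients that
satisfy (\ref{growth}) and converge locally uniformly as $m\to\infty$.
Then a subsequence converges to a solution $u$ of the limit equation on
$\Omega$, with $E(u)\le\Lambda$. The convergence holds in
$L^3_{loc}(\Omega)$, and locally uniformly outside a finite set $Z$. The
set $Z$ is the blow up set of this subsequence and of every further one.
\end{lem}

\begin{proof}
Along a subsequence, the measures with densities $|u_m|^4$ converge
weakly to a Radon measure $\mu$ of mass at most $\Lambda$. The blow up
set is then $Z=\{x:\mu(\{x\})\ge\ve\}$, which is finite. Each point
outside $Z$ lies in a coordinate disk on which the energy of $u_m$ is
less than $\ve$ for large $m$. By (\ref{regest}) with $p=4$ and the
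Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly
outside $Z$ to some $u$. Fatou's lemma gives $E(u)\le\Lambda$. On a
neighbourhood of $Z$ of area $s$, H\"older's inequality gives
$\int|u_m-u|^3\le8\Lambda^{3/4}s^{1/4}$. Hence $u_m\to u$ in
$L^3_{loc}(\Omega)$, and the cubic equation passes to the limit on all
of $\Omega$.
\end{proof}

The second lemma tells us where to blow up.

\begin{lem}\label{key}
For all $\Lambda,\delta>0$ there is $c=c(\Lambda,\delta,h)>0$ with the
following property. For every solution $\psi$ on $B$ with
$E(\psi)\le\Lambda$ there is a measurable set $G\subset\{\psi\ne0\}$
such that
\begin{itemize}
\item[(a)] $E(\psi;B\setminus G)\le\delta$;
\item[(b)] if $x\in G$, $\lambda=|\psi(x)|^{-2}$ and
$B_\lambda(x)\subset B$, then $u(z)=\lambda^{1/2}\psi(x+\lambda z)$
satisfies $\|u\|_{L^3(B)}\ge c$.
\end{itemize}
\end{lem}

\begin{proof}
For $T>0$ put
$$J(x):=\int_B\frac{|\psi(y)|^3}{|x-y|^{3/2}}\,dy,\qquad
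G:=\{x\in B:\ J(x)<T|\psi(x)|^2\}.$$
By (\ref{hls}) with $\alpha=\frac12$, $p=\frac43$ and $q=2$,
$$E(\psi;B\setminus G)\le T^{-2}\int_BJ^2\le CT^{-2}\Lambda^{3/2}.$$
Fix $T=T(\Lambda,\delta)$ so large that (a) holds.

In the situation of (b) we have
$$|u(0)|=1,\qquad
\int_B\frac{|u(z)|^3}{|z|^{3/2}}\,dz\le\lambda J(x)<T.$$
Apply (\ref{green}) to $u$, with a fixed $\eta$ equal to $1$ on
$B_{1/2}$. Both sides are continuous, so we may evaluate at $0$. Writing
$|u|^3|z|^{-1}=(|u|^3|z|^{-3/2})^{2/3}|u|$ and using H\"older's
inequality, we obtain
$$1\le Ch\int_B\frac{|u|^3}{|z|}+C\int_B|u|
\le C(hT^{2/3}+1)\|u\|_{L^3(B)}.$$
This is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the convergence is not strong, first pass to a subsequence that stays
at a positive $L^4$ distance from $\psi$. Apply Lemma \ref{comp} on $M$.
The limit is $\psi$, which is therefore a solution. The finite set
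$Z=\{p_1,\dots,p_K\}$ contains the blow up set of the original sequence.
If $K=0$ the convergence is uniform, so $K\ge1$ in the case just
mentioned.

Choose disjoint closed coordinate disks centred at the $p_k$. Outside
their interiors the convergence is uniform. We may treat the disks one
after another, passing to a subsequence each time. So identify one of
them with $\overline B$, and assume that $L:=\lim E(\psi_m;B)$ exists.
By a \emph{bubble} we mean a nontrivial finite energy solution on $\R^2$
with the constant coefficients $H_{jkl}(0)$. By Section 3, it suffices
to find bubbles $\xi^1,\dots,\xi^A$ with
\begin{equation}\label{local}
L=E(\psi;B)+\sum_{a=1}^AE(\xi^a).
\end{equation}
Here $A\ge1$ is automatic, since $0\in Z$ gives
$L\ge E(\psi;B\setminus B_r)+\ve$ for all $r\in(0,1)$.

\medskip\noindent\emph{Step 1. Disjoint sets for different bubbles.}
For $x\in B$ with $\psi_m(x)\ne0$, and for $R>1$, put
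$\lambda_m(x):=|\psi_m(x)|^{-2}$ and
$$Q_m(x,R):=\big\{y\in B:\ |y-x|<R\lambda_m(x),\ \
R^{-1}<\lambda_m(x)|\psi_m(y)|^2<R\big\}.$$
These sets increase with $R$. If $Q_m(x,R)$ and $Q_m(x',R)$ have a
common point, then $R^{-2}<\lambda_m(x)/\lambda_m(x')<R^2$ and
$|x'-x|<(R+R^3)\lambda_m(x)$. Thus
\begin{equation}\label{engulf}
Q_m(x,R)\cap Q_m(x',R)\ne\emptyset\quad\Longrightarrow\quad
x'\in Q_m(x,2R^3).
\end{equation}

Consider $A\ge0$ sequences of such points $\{x_m^1\},\dots,\{x_m^A\}$,
defined along a common subsequence, and write
$\lambda_m^a:=\lambda_m(x_m^a)$ and $Q_m^a(R):=Q_m(x_m^a,R)$. Call this
family \emph{admissible} if
\begin{itemize}
\item[(i)] for each $a$ we have $x_m^a\to0$ and $\lambda_m^a\to0$, and
$$u_m^a(z):=(\lambda_m^a)^{1/2}\psi_m(x_m^a+\lambda_m^az)$$
converges almost everywhere on $\R^2$ to a bubble $\xi^a$;
\item[(ii)] for $a<b$ and each $R>1$, we have $x_m^b\notin Q_m^a(R)$
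for large $m$.
\end{itemize}
The empty family is admissible, and admissibility is preserved under
passage to a subsequence. To include the weak limit, set
$$\xi^0:=\one_B\psi,\qquad Q_m^0(R):=\{y\in B:|\psi_m(y)|<R\}.$$

For an admissible family and fixed $R$, \emph{the sets
$Q_m^0(R),\dots,Q_m^A(R)$ are pairwise disjoint for large $m$.} For two
positive indices this follows from (\ref{engulf}) and (ii). For the
index $0$, note that $|\psi_m|^2>(R\lambda_m^a)^{-1}\to\infty$ on
$Q_m^a(R)$ when $a\ge1$.

\medskip\noindent\emph{Step 2. Each set carries the energy of its
bubble.} We claim that, for an admissible family and $0\le a\le A$,
\begin{equation}\label{cell}
\lim_{R\to\infty}\limsup_{m\to\infty}
\big|E(\psi_m;Q_m^a(R))-E(\xi^a)\big|=0.
\end{equation}
Let $a\ge1$. For large $m$, rescaling turns $\one_{Q_m^a(R)}\psi_m$ into
$$v_m:=\one_{\{|z|<R,\ R^{-1}<|u_m^a|^2<R\}}\,u_m^a.$$
Put $W_R:=\{|z|<R,\ R^{-1}<|\xi^a|^2<R\}$. By (i), $v_m\to\xi^a$ almost
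everywhere on $W_R$. Almost everywhere outside $W_R$ we have
$\limsup|v_m-\xi^a|\le|\xi^a|$, since $v_m(z)$ is either $u_m^a(z)$ or
$0$. Moreover $|v_m-\xi^a|\le R^{1/2}\one_{B_R}+|\xi^a|\in L^4(\R^2)$.
Fatou's lemma for dominated sequences gives
$$\limsup_{m\to\infty}\int_{\R^2}|v_m-\xi^a|^4
\le E(\xi^a;\R^2\setminus W_R).$$
The right hand side tends to $0$ as $R\to\infty$, because $W_R$
increases to $\{\xi^a\ne0\}$. Since $E(v_m)=E(\psi_m;Q_m^a(R))$, this
proves (\ref{cell}). For $a=0$ the same argument applies without
rescaling, with $v_m=\one_{Q_m^0(R)}\psi_m$,
$W_R=\{y\in B:|\psi(y)|<R\}$ and the dominating function
$R\one_B+|\xi^0|$.

Now put
$$N_m(R):=B\setminus\bigcup_{a=0}^AQ_m^a(R),\qquad
d:=L-\sum_{a=0}^AE(\xi^a).$$
By Step 1 and (\ref{cell}),
\begin{equation}\label{rest}
\lim_{R\to\infty}\limsup_{m\to\infty}\big|E(\psi_m;N_m(R))-d\big|=0.
\end{equation}
In particular $d\ge0$. By Lemma \ref{gap}, every admissible family
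therefore has $A\le\Lambda/\ve$.

\medskip\noindent\emph{Step 3. No energy is left over.}
Among all admissible families along all subsequences, choose one with
the largest $A$. Suppose that $d>0$. Lemma \ref{key} with $\delta=d/2$
gives a set $G_m$ for each $\psi_m$, and a constant $c>0$ independent of
$m$. By (\ref{rest}), for all large integers $\nu$ we can choose indices
$m_\nu$, strictly increasing in $\nu$, with
$E(\psi_{m_\nu};N_{m_\nu}(\nu))>d/2$. By Lemma \ref{key}(a) there is a
point
$$y_\nu\in N_{m_\nu}(\nu)\cap G_{m_\nu}.$$
We show that $x^{A+1}_{m_\nu}:=y_\nu$ can be added to the family.

For $1\le a\le A$ and $\nu\ge R$ we have $y_\nu\notin Q^a_{m_\nu}(R)$,
which is (ii). Since $y_\nu\notin Q^0_{m_\nu}(\nu)$, we have
$|\psi_{m_\nu}(y_\nu)|\ge\nu$. Hence $\lambda_{m_\nu}(y_\nu)\to0$. Also
$y_\nu\to0$, because the $\psi_m$ are uniformly bounded on
$\overline B\setminus B_r$ for each $r>0$. So the domains of the
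rescaled spinors $u^{A+1}_{m_\nu}$ exhaust $\R^2$, and their
coefficients converge locally uniformly to $H_{jkl}(0)$. By Lemma
\ref{comp}, a subsequence of these spinors converges almost everywhere
and in $L^3_{loc}$ to a finite energy solution $\xi^{A+1}$. Lemma
\ref{key}(b) gives $\|\xi^{A+1}\|_{L^3(B)}\ge c$. Thus $\xi^{A+1}$ is a
bubble, and (i) holds.

This contradicts the maximality of $A$. Hence $d=0$, which is
(\ref{local}).
\end{proof}

\section{Related types of Dirac equations}

The preceding proofs use only that the equation is a conformally
invariant one of the form $\D\psi=P(x,\psi)\psi$, where the entries of
$P(x,v)$ are homogeneous quadratic polynomials in $v$ and $\bar v$ with
$C^1$ coefficients. They therefore cover the equations for surfaces in
three-dimensional Lie groups listed in \cite[Section 5]{CJW}. Let
$\Gamma_\pm$ be the orthogonal projections of $\Sigma$ onto the half
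spinor bundles, and let $\psi_1,\psi_2$ be the half spinor components of
$\psi$. For $H\in C^1(M)$ these equations are
\begin{equation}\label{lie}
\D\psi=(U\Gamma_++V\Gamma_-)\psi,
\end{equation}
where
\begin{align*}
SU(2):\quad&U=\bar V=-(H-i)|\psi|^2;\\
Nil:\quad&U=V=-H|\psi|^2-\tfrac i2(|\psi_1|^2-|\psi_2|^2);\\
\widetilde{SL_2}:\quad&U=-H|\psi|^2-i(\tfrac32|\psi_2|^2-|\psi_1|^2),\\
&V=-H|\psi|^2-i(|\psi_2|^2-\tfrac32|\psi_1|^2).
\end{align*}

\begin{cor}
Theorems \ref{reg}, \ref{remov} and \ref{main} hold for each of the
equations (\ref{lie}), with no smallness condition on $H$ or $\Lambda$.
\end{cor}

\begin{proof}
The endomorphism $P=U\Gamma_++V\Gamma_-$ is quadratic in $\psi$ and
$\bar\psi$, and satisfies (\ref{growth}) with $h=\sup|H|+\frac32$. The
conformal identification of spinor bundles commutes with $\Gamma_\pm$,
so (\ref{lie}) is conformally invariant. The proofs of Sections 2--4
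apply unchanged.
\end{proof}

\end{document}
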